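# A short proof of the power-saving variance bound for Riemannian first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Basu, Sidoravicius and Sly that the passage time over distance $n$ in planar Riemannian first passage percolation has variance at most $n^{1-\varepsilon}$. We induct on the largest variance over all boundary conditions. For this quantity the Efron–Stein inequality loses no constant, so any fixed gain suffices. The gain comes from shifting pieces of the environment and applying the van den Berg–Kesten–Reimer inequality.

## 1. Introduction

Let $\omega$ be Gaussian white noise or a homogeneous Poisson process on $\mathbb R^2$. Let $K$ be a smooth radial function vanishing outside the unit ball, and let $\psi:\mathbb R\to[d_1,d_2]$ be continuous, with $0<d_1<d_2<\infty$. Put $\Psi=\psi(K*\omega)$ and
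$$T(p,q)=\inf_{\pi:p\to q}\int_\pi\Psi\,ds,\qquad T_n=T\big((0,0),(n,0)\big),$$
where the infimum is over rectifiable paths.

**Theorem 1.** *There are $\varepsilon,n_0>0$ such that $\operatorname{Var}T_n\le n^{1-\varepsilon}$ for all $n\ge n_0$.*

### Previous results

On the lattice, Kesten [13] proved the bound $O(n)$ and asked for a power saving. Benjamini, Kalai and Schramm [8] obtained $O(n/\log n)$; see [7] for an extension.

Theorem 1, for $K\ge0$ and $\psi$ smooth and increasing, is the main theorem of Basu, Sidoravicius and Sly [6]. Their argument builds on [5] and establishes disorder chaos for the geodesic by a long multi-scale construction.

Armstrong and Bou-Rabee [2], who report gaps in [5, 6], gave the simplest previous proof I know of. They prove more: an exponential moment bound for $|T_n-\mu n|/n^{(1-\varepsilon)/2}$ in every dimension, where $\mu$ is the time constant. That bound is also their induction hypothesis. Each step of their induction uses chaining, estimates for sums along random chains, a finite-valued approximation of the noise, the averaging trick of [8], the modified Poincaré inequality of [7], and a separate argument for the mean.

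### What is new

The contribution is a simpler proof of Theorem 1; I do not reprove the stronger statement of [2].

Both earlier proofs pass from length $\ell$ to length $M\ell$, and I take this plan from them, along with the comparison to independent slabs. For them the Efron–Stein inequality multiplies the variance by $CM$, so they need a gain that beats an uncontrolled constant $C$. We take a supremum over boundary conditions, and the factor becomes exactly $M$. It is then enough to improve $M$ to $0.9M$.

The reason for the improvement is as follows. If Efron–Stein were nearly sharp, the passage time would be nearly a sum of $M$ functions of single blocks. Each summand barely changes when its block is shifted vertically, because a gentle shear of the other blocks absorbs the shift. So the passage time would barely change when the blocks are shifted by very different amounts. But geodesics are nearly straight, so the new geodesic uses different noise in most blocks, and this forces decorrelation.

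None of the ingredients of [2] listed above is needed, nor is the FKG inequality or any result of [2, 5, 6]. Section 2 carries out the argument for a directed model. Its conclusion, Theorem 2, is uniform in the boundary condition and appears to be new. Section 3 reduces Theorem 1 to it, outside the induction, using only the classical $\sqrt n$ estimates.

Shear invariance is a familiar tool [4, 10]. Its use to bound the wandering of geodesics is in the spirit of [10, 14], and pairing two opposite deformations is the Mermin–Wagner trick, as in [15].

### Three standard tools

Product spaces below are finite products of Polish probability spaces, and all events and functions are Borel.

**Efron–Stein decomposition** [11]. Let $F,G$ be square-integrable functions of independent variables $X_1,\dots,X_M$, and let $\operatorname{Cov}_i$ denote covariance in $X_i$ alone. Set
$$\mathcal E(F,G)=\sum_i\mathbb E\operatorname{Cov}_i(F,G),\qquad \mathcal E(F)=\mathcal E(F,F),\qquad \mathcal L(F)=\sum_i\operatorname{Var}\mathbb E[F\mid X_i].$$
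There is an orthogonal decomposition $F-\mathbb EF=\sum_{S\ne\emptyset}F_S$, over $S\subset\{1,\dots,M\}$, with $\mathcal E(F)=\sum_S|S|\,\|F_S\|_2^2$ and $\mathcal L(F)=\sum_{|S|=1}\|F_S\|_2^2$. Hence
$$\mathcal L(F)\le\mathcal E(F),\qquad 2\operatorname{Var}F\le\mathcal E(F)+\mathcal L(F).\tag{1}$$
Both $\sqrt{\mathcal E}$ and $\sqrt{\mathcal L}$ are seminorms.

**BKR inequality** ([9, 16]; see [3] for infinite spaces). Events $E,E'$ *occur disjointly* at a configuration $x$ if there are disjoint sets of coordinates $I,I'$ such that every configuration agreeing with $x$ on $I$ lies in $E$, and every configuration agreeing with $x$ on $I'$ lies in $E'$. The probability that $E,E'$ occur disjointly is at most $\mathbb P(E)\mathbb P(E')$.

**Talagrand's inequality** (the usual corollary of [17, Theorem 4.1.1]). Suppose that for every $x$ there are $\beta_j(x)\ge0$ with $\sum_j\beta_j(x)^2\le V$ and $f(x')\le f(x)+\sum_j\beta_j(x)\mathbf 1\{x_j\ne x'_j\}$ for all $x'$. Then $\mathbb P(|f-\operatorname{med}f|\ge t)\le4e^{-t^2/(4V)}$.

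## 2. A directed model

Fix a power of two $N$. A *boundary cost* is a function $B:\mathbb R^2\to(-\infty,\infty]$, not identically infinite, whose sublevel sets $\{B\le t\}$ are compact. The *shift* of a function $\xi$ on $\mathbb R^2$ by $a\in\mathbb R^2$ is $\xi^a(z)=\xi(z-a)$.

A *column* is a random continuous function $\xi:\mathbb R^2\to[-1,1]$, defined on a product space, with the following two properties. Think of $\xi(y,y')$ as the weight of a step from height $y$ to height $y'$.

- **(L) Locality.** The value $\xi(z)$ depends only on a deterministic set $S(z)$ of coordinates of the product space. If both entries of $z-z'$ exceed $1$, then $S(z)\cap S(z')=\emptyset$.
- **(S) Approximate stationarity.** For every boundary cost $B$ and every $a$ with $|a|_\infty\le N^2$,
$$|\mathbb E\min(B+\xi^a)-\mathbb E\min(B+\xi)|\le 1/N.$$

Every shift of a column is again a column.

Take $\ell\le N$ columns built from independent coordinates, not necessarily identically distributed, and a boundary cost $B$. We call
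$$F=\min_{y\in\mathbb R^{\ell+1}}\Big\{B(y_0,y_\ell)+\sum_{c=1}^{\ell}\big[(y_c-y_{c-1})^2+\xi_c(y_{c-1},y_c)\big]\Big\}$$
an *energy of length $\ell$*. A *geodesic* is a measurable choice of minimizer, such as the lexicographically smallest, interpolated linearly on $[0,\ell]$.

**Theorem 2.** *There are absolute constants $C,\varepsilon_0>0$ such that every energy of length $N$ has variance at most $CN^{1-\varepsilon_0}$.*

We use three elementary facts.

**(F1) Restriction.** Freeze all columns outside an interval. Then $F$ is an energy of the columns in the interval, and a geodesic restricts to a geodesic. The new boundary cost is obtained by minimizing over the heights outside the interval.

**(F2) Means.** Shift some columns, each by at most $N^2$. The mean of $F$, and its conditional mean given any of the other columns, change by at most $1$. To see this, shift one column at a time and apply (F1) and (S).

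**(F3) Shearing.** Let $\varphi_0=\varphi_\ell=0$, and let $F^\varphi$ be the energy after each column $c$ is shifted by $(\varphi_{c-1},\varphi_c)$. If $\gamma$ is a geodesic for $F$, then $\gamma+\varphi$ collects the same weights in the shifted columns. Writing $\nabla y=(y_c-y_{c-1})_c$, we get
$$F^{\varphi}\le F+2\langle\nabla\gamma,\nabla\varphi\rangle+|\nabla\varphi|^2.$$

### 2.1 Two lemmas

**Lemma 3.** *Let $U,V$ be functions on a product space with centred fourth moments at most $b$. Let $A$ be an event. Suppose that, for all $s,t$, the events $\{U\le s\}$ and $\{V\le t\}$ occur disjointly on $\{U\le s,V\le t\}\setminus A$. Then $\operatorname{Cov}(U,V)\le8\sqrt{b\,\mathbb P(A)}$.*

*Proof.* We may centre $U$ and $V$. Hoeffding's covariance identity reads
$$\operatorname{Cov}(U,V)=\iint\big[\mathbb P(U\le s,V\le t)-\mathbb P(U\le s)\mathbb P(V\le t)\big]\,ds\,dt.$$
By BKR, the integrand is at most $\mathbb P(A)$. It is also at most $\min\{\mathbb P(U\le s),\mathbb P(U>s)\}\le bs^{-4}$, and likewise at most $bt^{-4}$. With $u=\max(|s|,|t|)$, the integral is therefore at most
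$$\int_0^\infty 8u\min\{\mathbb P(A),bu^{-4}\}\,du=8\sqrt{b\,\mathbb P(A)}.\qquad\square$$

Let $k=2^{20}$, and let $M>k$ be a large power of two, chosen below. In this section $C$ denotes absolute constants that do not depend on $M$. Define $\alpha\in(0.45,0.5)$ and $\sigma_\ell$ by
$$M^{2\alpha}=0.9M,\qquad \sigma_\ell=M\ell^\alpha.$$

Let $v_2(\ell)$ and $v_4(\ell)$ be the suprema of $\mathbb E(F-\mathbb EF)^2$ and $\mathbb E(F-\mathbb EF)^4$ over all energies of length $\ell$, that is, over all choices of columns and boundary cost. We prove by induction that
$$v_2(\ell)\le\sigma_\ell^2\qquad\text{for all powers of two }\ell\le N.\tag{2}$$
This gives Theorem 2 with $\varepsilon_0=1-2\alpha$. Since $|\xi_c|\le1$, we have $v_2(\ell)\le\ell^2$. So (2) holds for $\ell\le M$, and we may assume $N>M$.

The *chord* of a path over an interval is the affine function with the same end values. The *deviation* of the path is the maximum absolute difference between it and its chord. Let $r(\ell)$ be the supremum of the $L^2$ norm of the deviation, over all geodesics of energies of length $\ell$.

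**Lemma 4.** *Suppose (2) holds for all powers of two $\ell\le\ell_0$, where $\ell_0\le N$. Then for these $\ell$,*
$$v_4(\ell)\le25\sigma_\ell^4,\qquad r(\ell)\le20\sqrt{\ell\sigma_\ell}.$$

*Proof.* Both bounds are trivial for $\ell=1$. Assume them for $\ell$, and let $F$ have length $L=2\ell\le\ell_0$.

Reveal the two halves in turn, and write $F-\mathbb EF=\Delta_1+\Delta_2$ for the martingale increments. By (F1) and Jensen's inequality, each increment has second moment at most $v_2(\ell)$ and fourth moment at most $v_4(\ell)$. For $\Delta_2$ this holds conditionally on the first half. Since $\mathbb E\Delta_1^3\Delta_2=0$ and $4\Delta_1\Delta_2^3\le4\Delta_1^2\Delta_2^2+\Delta_2^4$,
$$v_4(L)\le3v_4(\ell)+10v_2(\ell)^2\le85\sigma_\ell^4\le25\sigma_L^4.$$
The last step uses $2^{4\alpha}>3.4$.

Next, let $\gamma$ be a geodesic, $Y=\gamma_\ell-(\gamma_0+\gamma_L)/2$, and $h=\sqrt{L\sigma_L}\le N^2$. Let $\varphi$ be the tent function with $\varphi_0=\varphi_L=0$ and $\varphi_\ell=h$. By (F3), $F^{\pm\varphi}\le F\pm8hY/L+4\sigma_L$, so
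$$8h|Y|/L\le|F-F^{\varphi}|+|F-F^{-\varphi}|+4\sigma_L.$$
By (2) and (F2), $\|F-F^{\pm\varphi}\|_2\le2\sigma_L+1\le3\sigma_L$. Hence $\|Y\|_2\le2h$.

The deviation of $\gamma$ is at most $|Y|$ plus the larger of the deviations of its two halves. By (F1),
$$r(L)\le2h+\sqrt2\,r(\ell)\le(2+20\cdot2^{-\alpha/2})h\le20h.\qquad\square$$

### 2.2 The induction step

Let $F$ have length $M\ell\le N$, and assume (2) for all smaller powers of two. Write $\sigma=\sigma_\ell$. We must show that $\operatorname{Var}F\le\sigma_{M\ell}^2=0.9M\sigma^2$.

Cut the columns into $M$ consecutive *blocks* of length $\ell$, and let $X_i$ be the randomness in block $i$. Cut the blocks into consecutive *groups* of $k$. Set
$$R=20\sqrt{2k}\,\sqrt{k\ell\,\sigma_{k\ell}},\qquad a_i=(9k)^jR\quad\text{if block $i$ is the $j$th of its group.}$$
Then $a_i^2\le C\ell\sigma$. In particular $a_i\le M\ell\le N$ if $M$ is large.

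Let $F^\pm$ be the energy after shifting, for every $i$, all columns of block $i$ by $\pm(a_i,a_i)$. Put $F^*=(F^++F^-)/2$. By (F1) and (2),
$$\mathcal E(F)\le M\sigma^2,\qquad\mathcal E(F^*)\le M\sigma^2.\tag{3}$$

**Claim A.** $\mathcal E(F,F^*)\le0.1M\sigma^2$.

*Proof.* We bound $\mathcal E(F,F^+)$; the same proof with signs reversed bounds $\mathcal E(F,F^-)$. Let $\gamma,\gamma^+$ be geodesics for $F,F^+$. Let $A_i$ be the event that
$$|\gamma^+(t)-a_i-\gamma(t)|\le1\quad\text{for some }t\in[(i-1)\ell,i\ell].$$

We first show that few of these events occur. Fix a group. By (F1), Lemma 4 and Chebyshev's inequality, with probability at least $1-1/k$ both geodesics have deviation at most $R$ over the group. Suppose they do, and let $\lambda$ be the chord of $\gamma^+-\gamma$ over the group. If $A_i$ occurs at time $t_i$, then
$$|\lambda(t_i)-a_i|\le2R+1\le a_i/2.$$
This cannot hold for four blocks $i_1<i_2<i_3<i_4$ of the group. Indeed, $t_{i_3}-t_{i_1}\ge\ell$, so $\lambda$ would have slope at most $2a_{i_3}/\ell$, and
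$$\lambda(t_{i_4})\le(2+2k)a_{i_3}<a_{i_4}/2.$$
So the expected number of events $A_i$ occurring in a group is at most $3+k\cdot(1/k)=4$. Thus $\sum_i\mathbb P(A_i)\le4M/k$.

Now freeze all blocks except block $i$. Off $A_i$, the function $\gamma^+-a_i-\gamma$ stays above $1$ throughout the block, or stays below $-1$. By (L), the costs of the paths $\gamma$ and $\gamma^+$ are then determined by disjoint sets of coordinates of $X_i$. Fixing the first set prevents $F$ from increasing, and fixing the second prevents $F^+$ from increasing. So Lemma 3 applies, with $b=25\sigma^4$ by (F1) and Lemma 4:
$$\operatorname{Cov}_i(F,F^+)\le40\sigma^2\,\mathbb P\big(A_i\mid (X_j)_{j\ne i}\big)^{1/2}.$$
Taking expectations, summing and using Cauchy–Schwarz,
$$\mathcal E(F,F^+)\le40\sigma^2\sqrt{M\cdot4M/k}=80M\sigma^2/\sqrt k\le0.1M\sigma^2.\qquad\square$$

**Claim B.** $\mathcal L(F^*-F)\le CM^{1/3}\sigma^2$.

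*Proof.* The left side is $\sum_i\mathbb EZ_i^2$, where
$$Z_i=\mathbb E[F^*-F\mid X_i]-\mathbb E[F^*-F].$$
By (F1), Lemma 4 and Jensen's inequality, $\|Z_i\|_4\le5\sigma$. This suffices for $i=1$ and $i=M$.

For the other $i$, let $d=\min(i-1,M-i)$. Let $\varphi$ vanish at $0$ and $M\ell$, equal $a_i$ on block $i$, and be affine on either side of that block. Averaging (F3) over $\pm\varphi$ cancels the linear term:
$$\tfrac12(F^\varphi+F^{-\varphi})-F\le|\nabla\varphi|^2\le\frac{2a_i^2}{d\ell}\le\frac{C\sigma}{d}.$$

The energies $F^\pm$ and $F^{\pm\varphi}$ shift block $i$ in the same way. Compare each with the energy in which only block $i$ is shifted. By (F2), their conditional means given $X_i$ differ by at most $2$. Also $|\mathbb E[F^*-F]|\le1$. Since $\sigma\ge M\ge d$, we conclude that $Z_i\le C\sigma/d$.

As $\mathbb EZ_i=0$, this gives $\mathbb E|Z_i|\le C\sigma/d$. By Hölder's inequality,
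$$\mathbb EZ_i^2\le(\mathbb E|Z_i|)^{2/3}(\mathbb EZ_i^4)^{1/3}\le C\sigma^2d^{-2/3}.$$
Summing over $i$ proves the claim. $\square$

Choose $M$ so large that the bound in Claim B is at most $0.01M\sigma^2$. By (1), (3) and Claim A,
$$\mathcal L(F+F^*)\le\mathcal E(F)+\mathcal E(F^*)+2\mathcal E(F,F^*)\le2.2M\sigma^2.$$
Therefore
$$2\sqrt{\mathcal L(F)}\le\sqrt{\mathcal L(F+F^*)}+\sqrt{\mathcal L(F-F^*)}\le1.6\sqrt M\,\sigma.$$
The second inequality in (1) now gives $\operatorname{Var}F\le\frac12(1+0.64)M\sigma^2\le0.9M\sigma^2$. This proves (2) and Theorem 2. $\square$

## 3. Proof of Theorem 1

Constants may now depend on the model. Since $\Psi$ is continuous and $d_1\le\Psi\le d_2$, geodesics for $T$ exist, a geodesic from $p$ to $q$ has length at most $C|p-q|$, and $T$ is Lipschitz.

The law of $\Psi$ is invariant under rigid motions. By subadditivity, $\mu=\lim_r\mathbb ET_r/r=\inf_r\mathbb ET_r/r$ exists and is positive. Multiplying $\psi$ by a constant, we assume $\mu=1$. Put
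$$D(p,q)=T(p,q)-|p-q|.$$

For each unit lattice square $J$, consider the random continuous function $K*(\mathbf 1_J\omega)$. These functions are independent and sum to $K*\omega$, and each vanishes at distance more than $1$ from its square. They are the coordinates of our product spaces.

### 3.1 Estimates at the classical scale

The first lemma is classical [1, 12, 13, 17]. We include its proof.

**Lemma 5.** *For $r\ge2$ and $t\ge0$,*
$$\mathbb P(|T_r-\mathbb ET_r|\ge t)\le Ce^{-ct^2/r},\qquad 0\le\mathbb ET_r-r\le C\sqrt{r\log r}.$$

*Proof.* Only finitely many squares affect $T_r$. Let $\beta_J$ be $d_2$ times the length of a geodesic within distance $1$ of $J$. Considering its first and last visits to this region gives $\beta_J\le C$. Also $\sum_J\beta_J\le Cr$. Talagrand's inequality gives the first bound.

By isotropy and a union bound over $O(r)$ points on the circle,
$$\mathbb E\min_{|p|=r}T(0,p)\ge\mathbb ET_r-C\sqrt{r\log r}.$$
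A path from $0$ to $(2r,0)$ must leave the open disc of radius $r$ about its start and then enter the one about its end. Hence
$$\frac{\mathbb ET_r}{r}\le\frac{\mathbb ET_{2r}}{2r}+C\sqrt{\frac{\log r}{r}}.$$
Iterating along $r,2r,4r,\dots$ gives the upper bound on $\mathbb ET_r$. The lower bound holds because $\mu=1$ is the infimum. $\square$

Let $n$ be large, and let $N$ be the power of two in $(n^{0.001}/2,\,n^{0.001}]$. Set
$$m=n/N,\qquad\Lambda=\log n,\qquad\mathcal R=[-n,2n]\times[-n^{0.76},n^{0.76}].$$
Choose $C_0\ge4$ so that every geodesic between points of $\mathcal R$ lies in the disc of radius $C_0n$ about $0$. Let $\mathcal G$ be the event that
$$|D(p,q)|\le\Lambda\sqrt{1+|p-q|}\quad\text{for all $p,q$ in this disc.}$$
Lemma 5 and a union bound over pairs of lattice points give $\mathbb P(\mathcal G^c)\le Cn^4e^{-c\Lambda^2}\le n^{-2}$.

On $\mathcal G$, every point $w$ of a geodesic between $p,q\in\mathcal R$ lies in the ellipse
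$$|p-w|+|w-q|\le|p-q|+C\Lambda\sqrt{1+|p-q|}.\tag{4}$$

The next lemma says that sliding the endpoints horizontally changes $D$ by much less than $\sqrt n$. We use it both to separate the columns and to replace shears by rotations.

**Lemma 6.** *Let $p,q\in\mathcal R$ be at horizontal distance $m$. Let $p',q'\in\mathcal R$ be obtained by moving each of them at most $n^{0.6}$ horizontally and $n^{0.4}$ vertically. On $\mathcal G$,*
$$|D(p',q')-D(p,q)|\le n^{0.41}.$$

*Proof.* Every segment from $\{p,p'\}$ to $\{q,q'\}$ has length at least $m/2$ and slope at most $n^{-0.2}$ in absolute value. Using only these two properties of $[p,q]$, we show that $D(p',q)\le D(p,q)+C\Lambda n^{0.4}$. The lemma then follows by symmetry, moving one endpoint at a time.

Let $e=(q-p)/|q-p|$. The point $p'$ is within $2n^{0.4}$ of $p+ue$ for some $|u|\le2n^{0.6}$. Since $D$ is Lipschitz, we may assume $p'=p+ue$.

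Choose $w$ on a geodesic from $p$ to $q$ with $|w-p|=s:=n^{0.8}$. By (4),
$$s\ge\langle w-p,e\rangle\ge|p-q|-|w-q|\ge s-C\Lambda\sqrt n.$$
Since $|w-p'|^2=(s-u)^2+2u\,(s-\langle w-p,e\rangle)$, it follows that $|w-p'|\le s-u+C\Lambda n^{0.3}$. Therefore
$$T(p',q)-T(p,q)\le T(p',w)-T(p,w)\le-u+C\Lambda n^{0.4}.$$
Finally, $|p'-q|=|p-q|-u$. $\square$

### 3.2 The columns

We measure energies in units of $Q$ and heights in units of $W$, and cut off at height $H$, where
$$Q=\Lambda^2\sqrt m,\qquad W=\sqrt{2mQ}=\sqrt2\,\Lambda m^{3/4},\qquad H=N^4.$$
For large $n$ we have $4HW\le n^{0.755}$ and $8HW/m\le n^{-0.24}$. For $z=(y,y')\in\mathbb R^2$, put
$$x_i(y)=(im,Wy),\qquad D_i(z)=D\big(x_{i-1}(y),x_i(y')\big),\qquad\zeta(z)=\min\{1,(2-|z|_\infty/H)_+\}.$$

Fix $1\le i\le N$ and consider the segment from $x_{i-1}(y)$ to $x_i(y')$. Let $p,q$ be its points with abscissas $(i-1)m+n^{0.6}$ and $im-n^{0.6}$. Let $P_i(z)$ be the parallelogram of points with abscissa in $[(i-1)m+3,\,im-3]$ and within vertical distance $W/3$ of the segment. Let $\tau$ be the passage time from $p$ to $q$ using only paths in $P_i(z)$. Define
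$$\xi_i(z)=\zeta(z)\left[\frac{\tau-|p-q|}{Q}\right]_{-1}^{1},$$
where the brackets denote truncation to $[-1,1]$. The function $\xi_i$ is continuous, because $\Psi$ is continuous and a small change in $z$ moves $(P_i(z),p,q)$ by an affine map close to the identity.

On $\mathcal G$ we claim that
$$|Q\,\xi_i(z)-\zeta(z)D_i(z)|\le n^{0.41}\qquad\text{for all $i$ and $z$.}\tag{5}$$
We may assume $|z|_\infty\le2H$. The ellipse (4) for $p,q$ has semi-minor axis at most $C\Lambda^{1/2}m^{3/4}=o(W)$. It extends horizontally beyond $p$ and $q$ by at most $C\Lambda\sqrt m+Wn^{-0.24}=o(n^{0.6})$. So it lies in $P_i(z)$, and $\tau=T(p,q)$. The truncation has no effect, since $|D(p,q)|\le Q$. Lemma 6 now gives (5).

**Verification of (L).** Let $S(z)$ be the set of squares within distance $1$ of $P_i(z)$ if $\zeta(z)\ne0$, and the empty set otherwise. Different $i$ use disjoint finite sets of squares. Suppose $\zeta(z)\zeta(z')\ne0$ and both entries of $z-z'$ exceed $1$. Then the two parallelograms have slopes at most $1$ and a vertical gap of at least $W/3$, so $S(z)\cap S(z')=\emptyset$.

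**Verification of (S).** By translation invariance it suffices to treat $i=1$. Let $a=(a_0,a_1)$ with $|a|_\infty\le N^2$, and put $\theta=W(a_1-a_0)/m$, so $|\theta|\le n^{-0.24}$. The shear
$$(t,u)\mapsto(t,\ u+\theta t+Wa_0)$$
sends $x_0(y-a_0)$ to $x_0(y)$ and $x_1(y'-a_1)$ to $x_1(y')$. On $\mathcal R$ it differs from the rigid motion
$$g(t,u)=(t\cos\theta-u\sin\theta,\ \ t\sin\theta+u\cos\theta+Wa_0)$$
by $O(n^{0.52})$ horizontally and $O(n^{0.28})$ vertically.

Use primes for objects built from the field $\Psi\circ g^{-1}$, which has the same law as $\Psi$. Then $D'(gp,gq)=D(p,q)$. On $\mathcal G'$, Lemma 6 therefore gives
$$|D_1(z-a)-D'_1(z)|\le n^{0.41}\qquad\text{for }|z|_\infty\le3H.$$
For these $z$ we also have $|D'_1(z)|\le Q$ and $|\zeta(z-a)-\zeta(z)|\le N^{-2}$. For all other $z$, both $\xi_1^a(z)$ and $\xi'_1(z)$ vanish. Using (5) on $\mathcal G\cap\mathcal G'$, and the bound $2$ elsewhere,
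$$\mathbb E\sup_z|\xi_1^a(z)-\xi'_1(z)|\le N^{-2}+3n^{0.41}/Q+4n^{-2}\le1/N.$$
Since $\xi'_1$ has the law of $\xi_1$, property (S) follows.

### 3.3 Conclusion

Let $F$ be the energy of $\xi_1,\dots,\xi_N$ with $B(0,0)=0$ and $B=\infty$ elsewhere. Cutting a geodesic at its first visits to the vertical lines at abscissas $im$, $0<i<N$, shows that
$$T_n=\min_{y_0=y_N=0}\ \sum_{i=1}^NT\big(x_{i-1}(y_{i-1}),x_i(y_i)\big).$$

On $\mathcal G$, both this minimum and the one defining $F$ may be restricted to $\max_i|y_i|\le2N$. For $T_n$ this follows from (4), since $C\Lambda^{1/2}n^{3/4}\le NW$. For $F$, comparison with $y=0$ shows that a minimizer has $|\nabla y|^2\le2N$, and Cauchy–Schwarz gives the bound.

In this range $\zeta=1$, and since $W^2=2mQ$,
$$|x_i(y')-x_{i-1}(y)|=m+Q(y'-y)^2+O(N^4\Lambda^4).$$
Together with (5), this gives $|T_n-n-QF|\le n^{0.42}$ on $\mathcal G$. Off $\mathcal G$ the same difference is at most $Cn$. By Theorem 2,
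$$\operatorname{Var}T_n\le2Q^2\operatorname{Var}F+2\,\mathbb E(T_n-n-QF)^2\le Cn^{1-\varepsilon_0/1000}\log^4n+Cn^{0.84}.$$
Theorem 1 follows for any $\varepsilon<\varepsilon_0/1000$. $\square$
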